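# Twisted conformal Killing tensors: local generic absence, and density on spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cekić and Lefeuvre proved that on a closed Riemannian manifold of dimension $n\ge3$, a residual set of unitary connections has no twisted conformal Killing tensors (CKTs). They asked whether this also holds locally. We prove that it does, in a quantitative form: for any smooth connection $\nabla$ and any smooth non-closed one-form $\theta$, the number of $t$ for which $\nabla+t\theta$ has a nonzero CKT of degree $m$ is bounded in terms of $n$, $m$ and the rank. For every compact structure group, we show that generic finite-dimensional families of connections have no CKTs on any open set. Finally, "residual" cannot in general be replaced by "open and dense": on every round sphere $S^n$, $n\ge3$, the $U(1)$-connections that do have nonzero CKTs are $C^\infty$-dense.

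## 1. Introduction

Throughout, $(M,g)$ is a connected smooth Riemannian manifold without boundary, of dimension $n\ge3$. It need not be compact or complete.

Let $E\to M$ be a complex vector bundle of rank $r$ with a continuous connection $\nabla$, and let $X$ be the geodesic vector field. On $E$-valued spherical harmonics of degree $m$ one has $\nabla_X=\mathbf X_++\mathbf X_-$, where $\mathbf X_\pm$ changes the degree by $\pm1$. A *(twisted) CKT of degree $m$* on an open set $U\subset M$ is an $H^1_{\rm loc}$ solution of $\mathbf X_+u=0$ over $U$. If no open set is mentioned, then $U=M$. For smooth $\nabla$, CKTs are smooth by elliptic regularity.

### Previous results

Guillarmou, Paternain, Salo and Uhlmann [GPSU] identified twisted CKTs as the obstruction in several inverse problems for connections in negative curvature. They asked whether CKTs are generically absent. Cekić and Lefeuvre [CL1, Theorems 1.2 and 1.3] proved the following for $M$ closed, $E$ Hermitian and $k\ge2$.

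* A residual set of $C^k$ unitary connections has no nonzero CKT on $M$.
* If $g$ has no nontrivial untwisted CKTs, then for a residual set of $C^k$ unitary connections the only CKTs of $\operatorname{End}(E)$ are the constant multiples of the identity.

They observe that in negative curvature these sets are also open. In [CL1, §1.1.2] they ask whether the equation $\mathbf X_+u=0$ on a given open subset generically has only the zero solution.

The first statement is the one quoted in their later paper [CL2, §2.3.2], and I know of no stronger result. For Killing tensors and perturbations of the metric, local genericity is due to Kruglikov and Matveev [KM].

### New results

Let $h=h(n,m)$ be the dimension of the space of spherical harmonics of degree $m$ on $S^{n-1}$. Let $\nu=\nu(n,m)<\infty$ be the dimension of the space of untwisted CKTs of degree $m$ on Euclidean $\mathbb R^n$. For a complex one-form $\theta$, write $\nabla+\theta$ for $\nabla+\theta\otimes\mathrm{Id}_E$.

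**Theorem A.** *Fix $m\ge0$ and a continuous connection $\nabla$ on $E$, not necessarily unitary.*

1. *Suppose $\nabla$ and $\theta$ are smooth and $d\theta\not\equiv0$. Then the number of $t\in\mathbb C$ for which $\nabla+t\theta$ has a nonzero CKT of degree $m$ is at most*
$$r\,h\binom{n+3\nu}{n}.$$
2. *Let $\Theta$ be a finite-dimensional complex vector space of $C^1$ one-forms containing no nonzero closed form. Then $\nabla+\theta$ has a nonzero CKT of degree $m$ for only finitely many $\theta\in\Theta$.*

Applying part 2 to each ball in a countable base of $M$ answers the question of [CL1].

**Corollary.** *Let $\theta$ be a smooth real one-form with $d\theta\ne0$ on a dense set, and let $\nabla$ be any continuous unitary connection. For all but countably many $t\in\mathbb R$, the unitary connection $\nabla+it\theta$ has no nonzero CKT of any degree on any open subset of $M$.*

Such forms $\theta$ exist on every $M$, by Baire's theorem. The hypothesis on $d\theta$ cannot be dropped, because adding a closed form is locally a gauge transformation.

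Next, let $G$ be a compact Lie group with Lie algebra $\mathfrak g$, and let $P\to M$ be a principal $G$-bundle. Call a finite-dimensional complex representation $V$ of $G$ *admissible* if $\mathfrak g$ annihilates no nonzero vector of $V$. This restriction is necessary, since on the annihilated subspace the equation does not depend on the connection.

Call a connection on $P$ *CKT-free* if, for every admissible $V$, the bundle $P\times_GV$ has no nonzero CKT of any degree on any open subset of $M$. Spaces of $C^k$ objects carry the topology of $C^k$ convergence on compact sets.

**Theorem B.** *Let $0\le k\le\infty$.*

1. *For every nonempty open $\Omega\subset M$ there is $\Gamma\in C_c^\infty(\Omega,T^*M\otimes\operatorname{ad}P)$ with the following property. For every metric $g$, every continuous connection $\nabla$, and all but countably many $t\in\mathbb R$, the connection $\nabla+t\Gamma$ has no nonzero CKT on $M$, in any degree and any admissible representation.*
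2. *The CKT-free connections form a dense $G_\delta$ among the $C^k$ connections on $P$. Its complement is Haar null.*
3. *Let $(\nabla_s)_{s\in S}$ be a family of continuous connections parametrised by a finite-dimensional manifold, with $|\nabla_s-\nabla_{s'}|\le C|s-s'|$ locally on $S\times M$. For $\Gamma$ in a dense $G_\delta$ subset of $C^k(M,T^*M\otimes\operatorname{ad}P)$, the connection $\nabla_s+\Gamma$ is CKT-free for every $s\in S$.*

A Borel set is *Haar null* if some Borel probability measure vanishes on all its translates. Part 3 says that the exceptional connections have infinite codimension.

For $G=U(r)$, part 2 contains both results of [CL1] quoted above. Taking $V=\mathfrak{sl}_r(\mathbb C)$ gives the exact form of the second result for an arbitrary metric. Namely, for generic $\nabla$, the CKTs of $\operatorname{End}(E)$ on any open set are precisely the tensors $f\,\mathrm{Id}_E$ with $f$ an untwisted CKT.

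**Theorem C.** *On the round sphere $S^n$, $n\ge3$, consider the smooth real one-forms $a$ for which the connection $d+ia$ on the trivial line bundle has a nonzero CKT. They form a dense additive subgroup of $C^\infty(S^n,T^*S^n)$.*

So in every dimension $n\ge3$, the residual set of [CL1, Theorem 1.2] can have empty interior. Integer multiples of a non-closed element of this subgroup also show that the finiteness in Theorem A fails if all degrees are allowed at once. Theorem C concerns line bundles; I do not decide whether the same phenomenon occurs for $U(r)$ with $r\ge2$.

The proofs of Theorems A and B start from large perturbations. After rescaling, a large multiple of $\theta$ becomes a constant magnetic field on $\mathbb R^n$. The CKTs of that model carry a finite-dimensional representation of the Heisenberg commutation relations, so they vanish. Analytic dependence on the perturbation then gives the results for small perturbations. Theorem C comes from an explicit factorisation.

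## 2. Preliminaries

### 2.1. The operator

Let
$$R=\mathbb C[v^1,\dots,v^n]/(|v|^2)=\bigoplus_{m\ge0}R_m,\qquad |v|^2=\sum_a(v^a)^2.$$
Since $n\ge3$, the polynomial $|v|^2$ is irreducible, so $R$ is an integral domain. Each class in $R_m$ has a unique harmonic representative, so $\dim R_m=h$.

Regard $X$ as a vector field on $TM$. The operator $\nabla_X$ maps fibrewise homogeneous polynomials of degree $m$ to those of degree $m+1$, and commutes with multiplication by $|v|^2$. It therefore induces an operator $D^\nabla$ on polynomials modulo $|v|^2$.

For fibrewise harmonic $u$ we have $\nabla_Xu=\mathbf X_+u+|v|^2\mathbf X_-u$. Hence $D^\nabla$ is $\mathbf X_+$ under this identification. Also
$$D^{\nabla+\Gamma}u=D^\nabla u+\Gamma(v)u .$$

A *ball* in $M$ means an open Euclidean ball whose closure lies in a coordinate chart. Near its closure, choose an orthonormal frame $e_a=\sum_ie_a^i\partial_i$ and a trivialisation in which $\nabla=d+\sum_i A_i\,dx^i$. Then $u$ takes values in $R_m\otimes\mathbb C^r$, and
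$$D^\nabla=\sum_i\ell^i(x)\big(\partial_i+A_i(x)\big)+C(x),\qquad \ell^i(x)=\sum_ae^i_a(x)v^a\in R_1. \tag{1}$$
Here $C$ is a smooth zeroth-order term coming from the Levi-Civita connection.

A *flat operator* is an operator $D_0=\sum_i\ell^i\partial_i$, where $(\ell^i)$ is a constant real basis of $R_1$. After a linear change of coordinates, it is the CKT operator of Euclidean space. An example is the frozen operator $D_y=\sum_i\ell^i(y)\partial_i$. For a matrix-valued one-form $a=\sum_i a_i\,dx^i$, we write $D_0+a$ for $D_0+\sum_i\ell^ia_i$.

The symbol of a flat operator at $\zeta\in\mathbb C^n\setminus\{0\}$ is multiplication by $\sum_i\zeta_i\ell^i\neq0$. It is injective because $R$ is a domain. So the following theorem applies; see [S], and also [DG, Theorem 1.3] and [GST, Lemma 2.1].

**Smith's theorem.** *Let $T$ be a homogeneous first-order operator with constant coefficients whose symbol is injective at every nonzero complex covector. Then the solutions of $Tu=0$ on a connected open set form a finite-dimensional space of polynomials. Moreover, on every ball $B$,*
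$$\|u\|_{H^1(B)}\le C\big(\|Tu\|_{L^2(B)}+\|u\|_{L^2(B)}\big)\qquad\text{for all }u\in H^1(B). \tag{K}$$

No boundary condition is imposed in (K).

**Lemma 1.** *For every continuous connection, $D^\nabla$ satisfies (K) on every ball $B$.*

*Proof.* Let $y\in\overline B$ and $\delta>0$. If $u\in H^1(B)$ vanishes outside a small enough neighbourhood of $y$, then
$$\|(D^\nabla-D_y)u\|_{L^2}\le\delta\|u\|_{H^1}+C\|u\|_{L^2}.$$
For small $\delta$, the inequality (K) for $D_y$ gives (K) for $D^\nabla$ on such $u$. A finite partition of unity on $\overline B$ completes the proof, since commutators with cutoff functions have order zero. ∎

**Lemma 2.** *Let $T_0:H^1(B)\to L^2(B)$ be a bounded operator satisfying (K).*

*(a) If $T_0$ is injective on a closed subspace $W$, then so is every operator sufficiently close to $T_0$ in norm.*

*(b) On some norm ball around $T_0$, the non-injective operators are the common zeros of a family of holomorphic functions.*

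*Proof.* By (K) and Rellich's theorem, $K=\ker T_0$ is finite-dimensional, and $T_0$ is bounded below on every closed subspace on which it is injective. This gives (a).

For (b) we use the Lyapunov–Schmidt reduction. If $K=0$, take the function $1$. Otherwise put $W=K^\perp$, and let $\Pi$ be the orthogonal projection onto the closed subspace $T_0W$. For $T$ near $T_0$, the map $\Pi T|_W:W\to T_0W$ is invertible. Define
$$\Phi(T):K\to L^2(B),\qquad \Phi(T)\kappa=T\big(\kappa-(\Pi T|_W)^{-1}\Pi T\kappa\big).$$
This is holomorphic in $T$, and $T$ is injective exactly when $\Phi(T)$ is. Let $\kappa_1,\dots,\kappa_p$ be a basis of $K$. The functions $\det\big(\langle \Phi(T)\kappa_i,f_j\rangle\big)_{i,j}$, for arbitrary $f_1,\dots,f_p\in L^2(B)$, form the required family. ∎

Consequently, if $\nabla_z$ depends affinely on $z\in\mathbb C^N$, the set of $z$ for which $D^{\nabla_z}$ is not injective on $H^1(B)$ is a closed complex analytic set. For $N=1$ it is discrete or all of $\mathbb C$.

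### 2.2. Rescaling and unique continuation

Let $\mathbb B\subset\mathbb R^n$ be the unit ball. In a chart, suppose $y_j\to y$ and $\varepsilon_j\to0^+$, and put $\phi_j(z)=y_j+\varepsilon_jz$. Let $\Gamma_j$ be continuous matrix-valued one-forms with $\phi_j^*\Gamma_j\to a$ uniformly on $\mathbb B$. Define $T_j$ by
$$T_j(u\circ\phi_j)=\varepsilon_j\,(D^{\nabla+\Gamma_j}u)\circ\phi_j.$$
By (1),
$$T_j=\sum_i(\ell^i\circ\phi_j)\big(\partial_i+(\phi_j^*\Gamma_j)_i+\varepsilon_jA_i\circ\phi_j\big)+\varepsilon_jC\circ\phi_j .$$
Therefore
$$T_j\longrightarrow D_y+a\quad\text{in the norm of operators }H^1(\mathbb B)\to L^2(\mathbb B). \tag{2}$$
If $\nabla$ is smooth and $\phi_j^*\Gamma_j\to a$ in $C^\infty$, then the coefficients converge in $C^\infty$.

For smooth connections the next lemma is known [DS, GPSU].

**Lemma 3.** *A CKT of a continuous connection on a connected open set $U$ is zero if it vanishes on a nonempty open subset.*

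*Proof.* Let $O\neq\emptyset$ be the largest open set on which the CKT $u$ vanishes almost everywhere. If $O\ne U$, pick $y\in U\cap\partial O$ and points $y_j\in O$ tending to $y$. In a chart around $y$, let $\varepsilon_j$ be twice the distance from $y_j$ to the complement of $O$. Then $\varepsilon_j\to0$. For large $j$, the function $u\circ\phi_j$ is a nonzero element of
$$W=\{w\in H^1(\mathbb B):w=0\text{ on }\tfrac12\mathbb B\},$$
and it is killed by $T_j$, formed with $\Gamma_j=0$.

But $D_y$ is injective on $W$, because its solutions are polynomials. By (2) and Lemma 2(a), $T_j$ is injective on $W$ for large $j$. This is a contradiction. ∎

## 3. The constant magnetic field

For a complex antisymmetric matrix $F$, put
$$a_F=\tfrac12\sum_{i,k}F_{ik}\,x^i\,dx^k .$$
For a first-order operator $L$ with smooth coefficients, let $L_{x,j}$ be the linear map that sends the $j$-jet of $u$ at $x$ to the $(j-1)$-jet of $Lu$ at $x$.

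**Lemma 4.** *Let $D_0$ be a flat operator, $F\neq0$, and $L=D_0+a_F$. Then $L_{x_0,3\nu}$ is injective for every $x_0\in\mathbb R^n$. In particular, $Lu=0$ has no nonzero solution on any open set.*

*Proof.* The operator acts componentwise, so we may assume $r=1$. The space $\ker D_0$ has dimension $\nu$, is graded by the degree in $x-x_0$, and is closed under differentiation. A polynomial of degree $p$ has derivatives of every degree $0,\dots,p$. Hence all elements of $\ker D_0$ have degree less than $\nu$.

Put $K_j=\ker L_{x_0,j}$, with $K_0=R_m$. The kernel of the projection $K_{j+1}\to K_j$ is the degree $j+1$ part of $\ker D_0$. So $\dim K_j\le\nu$ for all $j$, and the projection is injective for $j\ge\nu$.

Consider the generators of magnetic translations [Z],
$$Y_i=\partial_i+\tfrac12\sum_kF_{ik}x^k .$$
Since $L=\sum_k\ell^k\big(\partial_k+\frac12\sum_pF_{pk}x^p\big)$, direct computation gives
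$$[Y_i,L]=0,\qquad [Y_i,Y_k]=-F_{ik}.$$
In particular, $Y_i$ induces maps $K_{j+1}\to K_j$ that are compatible with the projections.

Suppose $j\ge\nu$ and $\dim K_{j+2}=\dim K_j$. Then both projections $K_{j+2}\to K_{j+1}\to K_j$ are bijective. Using them, the $Y_i$ define endomorphisms $\widehat Y_i$ of $K_j$. If the $(j+2)$-jet of $u$ lies in $K_{j+2}$, then $\widehat Y_i\widehat Y_k$ sends the $j$-jet of $u$ to that of $Y_iY_ku$. Thus
$$[\widehat Y_i,\widehat Y_k]=-F_{ik}\,\mathrm{Id}_{K_j}.$$
Taking the trace for a pair with $F_{ik}\ne0$ gives $K_j=0$.

We have shown that $\dim K_{j+2}\le\max(\dim K_j-1,0)$ for all $j\ge\nu$. Since $\dim K_\nu\le\nu$, it follows that $K_{3\nu}=0$. Finally, a solution of $Lu=0$ is smooth and its $3\nu$-jet vanishes at every point, so it is zero. ∎

## 4. Proof of Theorem A

Let $\eta=\sum_k\eta_k\,dx^k$ be a $C^1$ one-form near the origin of a chart. Put
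$$F(\eta)_{ik}=\partial_i\eta_k(0)-\partial_k\eta_i(0),\qquad \psi_\eta=\sum_k\eta_k(0)x^k+\tfrac12\sum_{i,k}\partial_i\eta_k(0)x^ix^k .$$
Then $F(\eta)$ is the matrix of $d\eta(0)$, and Taylor's formula gives $\eta-d\psi_\eta=a_{F(\eta)}+o(|x|)$. Hence, with $\phi_t(z)=t^{-1/2}z$,
$$\phi_t^*\big(t(\eta-d\psi_\eta)\big)\longrightarrow a_{F(\eta)}\qquad(t\to+\infty) \tag{3}$$
uniformly on $\mathbb B$. By linearity, the convergence is uniform for $\eta$ in a bounded subset of a finite-dimensional space. It holds in $C^\infty$ if $\eta$ is smooth. We also have the gauge identity
$$e^{t\psi_\eta}D^{\nabla+t\eta}e^{-t\psi_\eta}=D^{\nabla+t(\eta-d\psi_\eta)}. \tag{4}$$

**Part 1.** Centre a chart at a point where $d\theta\ne0$, and let $\mathcal M(t,x)$ be the matrix of $(D^{\nabla+t\theta})_{x,3\nu}$. It has $N=rh\binom{n+3\nu}{n}$ columns. Its entries are affine in $t$ and continuous in $x$.

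Gauge transformations and dilations act invertibly on jets at the origin. By (2)–(4), after multiplication on both sides by invertible matrices, $\mathcal M(t,0)$ converges as $t\to+\infty$ to the injective map of Lemma 4 with $F=F(\theta)$. So $\mathcal M(t,0)$ is injective for large $t$. Some $N\times N$ minor of $\mathcal M(t,0)$ is therefore a nonzero polynomial in $t$, of degree at most $N$.

If $t\in\mathbb C$ is not a root of this polynomial, then $\mathcal M(t,x)$ is injective for all $x$ near $0$. Every CKT of degree $m$ for $\nabla+t\theta$ then vanishes near $0$, and hence everywhere by Lemma 3.

**Part 2.** Since $\Theta$ is finite-dimensional and contains no nonzero closed form, there are points $x_1,\dots,x_p$ such that $\theta\mapsto(d\theta(x_1),\dots,d\theta(x_p))$ is injective on $\Theta$. Choose balls $B_i$ centred at $x_i$, and set
$$\Sigma=\{\theta\in\Theta:\ D^{\nabla+\theta}\text{ has nonzero kernel on }H^1(B_i)\text{ for every }i\}.$$
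By Lemma 3, $\Sigma$ contains every $\theta$ for which $\nabla+\theta$ has a nonzero CKT of degree $m$. By Lemmas 1 and 2, $\Sigma$ is a closed analytic subset of $\Theta$. Compact analytic subsets of a complex vector space are finite, so it suffices to show that $\Sigma$ is bounded.

Suppose not. Then there are $t_j\eta_j\in\Sigma$ with $t_j\to+\infty$ and $\eta_j\to\eta\ne0$. Choose $i$ with $d\eta(x_i)\ne0$, and take $x_i$ as the origin. Conjugate $D^{\nabla+t_j\eta_j}$ as in (4), and rescale with $\varepsilon_j=t_j^{-1/2}$. By (2) and (3), the resulting operators converge in norm to $D_{x_i}+a_{F(\eta)}$.

The limit satisfies (K), and it is injective by Lemma 4. By Lemma 2(a), for large $j$ every element of the kernel of $D^{\nabla+t_j\eta_j}$ on $H^1(B_i)$ vanishes near $x_i$. By Lemma 3 this kernel is zero, which contradicts $t_j\eta_j\in\Sigma$. ∎

## 5. Proof of Theorem B

### 5.1. One model for all representations

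Let $Z_1,\dots,Z_N$ be a basis of $\mathfrak g$, and choose disjoint balls $U_1,\dots,U_N\Subset\mathbb B$. Let $\theta_j$ be a smooth real one-form, compactly supported in $U_j$ and equal to $x^1dx^2-x^2dx^1$ on a smaller ball. Put
$$\Gamma_*=\sum_j\theta_j\otimes Z_j .$$

**Lemma 5.** *For every flat operator $D_0$, every $m$ and every admissible $V$, the operator $D_0+\Gamma_*$ is injective on $H^1(\mathbb B;R_m\otimes V)$.*

*Proof.* Let $u$ lie in the kernel. Since $G$ is compact, $Z_j$ acts diagonalisably on $V$. On $U_j$, the component $u_\lambda$ of $u$ in the $\lambda$-eigenspace of $Z_j$ satisfies $(D_0+\lambda\theta_j)u_\lambda=0$. If $\lambda\ne0$, then $u_\lambda$ vanishes on the smaller ball by Lemma 4, and on $U_j$ by Lemma 3. Hence $Z_ju=0$ on $U_j$.

It follows that $\Gamma_*(v)u=0$ on all of $\mathbb B$. So $D_0u=0$, and $u$ is a polynomial in $x$. Each $Z_ju$ is then a polynomial vanishing on $U_j$, so it vanishes identically. Admissibility gives $u=0$. ∎

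**Proposition 6.** *For every ball $B\subset M$ there is $\Gamma_B\in C_c^\infty(B,T^*M\otimes\operatorname{ad}P)$ with the following property. For every metric, every continuous connection $\nabla$, every admissible $V$ and every $m$, the set*
$$\{t\in\mathbb C:\ D^{\nabla+t\Gamma_B}\text{ is not injective on }H^1(B)\}$$
*is discrete.*

*Proof.* Centre the coordinates at the centre of $B$, and trivialise $P$ near $\overline B$. Fix $y_0\in B\setminus\{0\}$. For $j\ge1$ put $y_j=2^{-j}y_0$, $\varepsilon_j=|y_j|/4$ and $\phi_j(z)=y_j+\varepsilon_jz$. The balls $\phi_j(\mathbb B)$ are pairwise disjoint and lie in a compact subset of $B$.

Let $\Gamma_j$ be the form supported in $\phi_j(\mathbb B)$ with $\phi_j^*\Gamma_j=\Gamma_*$. Choose $c_j>0$ with $c_j\|\Gamma_j\|_{C^j}\le2^{-j}$, and set
$$\Gamma_B=\sum_{j\ge1}c_j\Gamma_j .$$
This form is smooth, and $\phi_j^*(c_j^{-1}\Gamma_B)=\Gamma_*$ on $\mathbb B$.

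Now fix $g,\nabla,V,m$. By (2), the rescalings of $D^{\nabla+c_j^{-1}\Gamma_B}$ by $\phi_j$ converge in norm to $D_0+\Gamma_*$, where $D_0$ is frozen at the origin. By Lemmas 5 and 2(a), they are injective for large $j$. By Lemma 3, $D^{\nabla+c_j^{-1}\Gamma_B}$ is then injective on $H^1(B)$. So the set in the statement is a proper closed analytic subset of $\mathbb C$. ∎

### 5.2. Parts 1 and 2

Up to isomorphism there are only countably many pairs $(V,m)$. For part 1, take $\Gamma=\Gamma_B$ for a ball $B\subset\Omega$. By Lemma 3, a nonzero CKT on $M$ restricts to a nonzero element of $H^1(B)$, so Proposition 6 gives the claim.

For part 2, fix a countable base of balls. A connection $\nabla$ is CKT-free exactly when $D^\nabla$ is injective on $H^1(B)$ for each of the countably many triples $(B,V,m)$.

For a fixed triple, the set of $C^k$ connections where injectivity fails is closed, by Lemmas 1 and 2(a). By Proposition 6, it meets every line with direction $\Gamma_B$ in a discrete set. So it is nowhere dense. It is also Haar null, as witnessed by Lebesgue measure on $\{t\Gamma_B:0\le t\le1\}$.

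Part 2 now follows from Baire's theorem and from Christensen's theorem [Ch] that a countable union of Haar null sets in an abelian Polish group is Haar null.

### 5.3. Part 3

**Lemma 7.** *Let $(\nabla_s)$ be a family as in part 3, parametrised by a compact cube $Q\subset\mathbb R^p$. Fix $(B,V,m)$. Then*
$$\Sigma=\{(s,\tau)\in Q\times\mathbb R:\ D^{\nabla_s+\tau\Gamma_B}\text{ is not injective on }H^1(B)\}$$
*is covered by countably many graphs of Lipschitz functions $\tau=\chi(s)$, each defined on a subset of $Q$.*

*Proof.* By second countability it suffices to work near a point $(s_0,\tau_0)\in\Sigma$. Lemma 2(b) and Proposition 6 provide a holomorphic function $f$ of the operator such that
$$f_0(s,\tau)=f(D^{\nabla_s+\tau\Gamma_B})$$
vanishes on $\Sigma$ near $(s_0,\tau_0)$, while $f_0(s_0,\cdot)$ vanishes only to a finite order $l$ at $\tau_0$. The functions $f_j=\partial_\tau^jf_0$ are again holomorphic functions of the operator, so they are locally Lipschitz in $(s,\tau)$.

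Near $(s_0,\tau_0)$ we have $f_l\ne0$, and hence
$$\Sigma\subset\bigcup_{j<l}\{f_j=0,\ f_{j+1}\ne0\}.$$
Near a point where $f_{j+1}\ne0$, there is $c>0$ with $|f_j(s,\tau)-f_j(s,\tau')|\ge c|\tau-\tau'|$. Two zeros $(s,\tau)$ and $(s',\tau')$ of $f_j$ near that point therefore satisfy
$$c|\tau-\tau'|\le|f_j(s,\tau')-f_j(s',\tau')|\le C|s-s'|.$$
So each set in the union is locally a Lipschitz graph, and countably many such graphs cover it. ∎

Cover $S$ by countably many compact coordinate cubes $Q\subset\mathbb R^p$. For fixed $(Q,B,V,m)$, let $\mathcal O$ be the set of $\Gamma$ such that $D^{\nabla_s+\Gamma}$ is injective on $H^1(B)$ for all $s\in Q$. It is open, by Lemma 2(a) and compactness of $Q$. By Baire's theorem it suffices to prove that $\mathcal O$ is dense. After translating the family, we need only show that $0\in\overline{\mathcal O}$.

Choose disjoint balls $B_0,\dots,B_p\subset B$. For $t\in\mathbb R^{p+1}$ put $\Gamma(t)=\sum_{i=0}^pt_i\Gamma_{B_i}$. Suppose $\Gamma(t)\notin\mathcal O$. Then for some $s\in Q$, the connection $\nabla_s+\Gamma(t)$ has a nonzero CKT in $H^1(B)$. By Lemma 3, this CKT is nonzero on each $B_i$, where the connection equals $\nabla_s+t_i\Gamma_{B_i}$.

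Thus each $(s,t_i)$ lies on one of the graphs given by Lemma 7 for $B_i$. The set of such $t$ is therefore covered by countably many images of Lipschitz maps
$$s\mapsto(\chi_0(s),\dots,\chi_p(s))$$
defined on subsets of $\mathbb R^p$. It has Lebesgue measure zero in $\mathbb R^{p+1}$. Hence $\Gamma(t)\in\mathcal O$ for arbitrarily small $t$, which proves Theorem B. ∎

## 6. Proof of Theorem C

Write $TS^n=\{(x,v)\in\mathbb R^{n+1}\times\mathbb R^{n+1}:|x|=1,\ x\cdot v=0\}$. Then
$$Xx=v,\qquad Xv=-|v|^2x .$$
In this section $\equiv$ denotes congruence of fibrewise polynomials modulo $|v|^2$, and "nonzero" means nonzero modulo $|v|^2$.

Call a smooth complex one-form $\alpha$ a *cofactor* if
$$Xu\equiv\alpha(v)\,u$$
for some nonzero smooth fibrewise homogeneous polynomial $u$. Equivalently, $d-\alpha$ has a nonzero CKT. This terminology, and the idea of factoring first integrals, come from the theory of Darboux polynomials; see [K, §1].

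Cofactors are closed under complex conjugation, by conjugating $u$. They are closed under addition, by multiplying the corresponding polynomials. The product is nonzero because each factor is nonzero on a dense open set (Lemma 3) and $R$ is a domain. Hence
$$\mathcal C=\{a\text{ real}:\ ia\text{ is a cofactor}\}$$
is an additive group, and it is the set in Theorem C.

**Step 1: a cofactor.** Fix nonzero $\xi,b\in\mathbb R^{n+1}$ and an integer $l\ge1$. Put
$$y=\xi\cdot x,\quad z=b\cdot x,\quad p=\xi\cdot v,\quad q=b\cdot v,\quad w=yq-zp .$$
Then $Xy=p$, $Xz=q$, and $Xp\equiv Xq\equiv Xw\equiv0$.

By the implicit function theorem and compactness of $S^n$, the equation
$$s=y+\varepsilon s^lz \tag{5}$$
has, for small $\varepsilon\in\mathbb C$, a solution $s=s_\varepsilon(x)$ that is smooth in $(\varepsilon,x)$ and satisfies $s_0=y$. Define
$$J=1-\varepsilon l s^{l-1}z,\qquad u=p+\varepsilon s^lq,\qquad \alpha_\varepsilon=\frac{\varepsilon l s^{l-1}}{J}\,dz .$$
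For small $\varepsilon$, the function $J$ has no zeros and $u$ is nonzero. Applying $X$ to (5) gives $J\,Xs=u$. Therefore
$$Xu\equiv\varepsilon l s^{l-1}(Xs)\,q=\alpha_\varepsilon(v)\,u ,$$
so $\alpha_\varepsilon$ is a cofactor.

**Step 2: its negative is a cofactor.** By (5),
$$sq-zu=(s-\varepsilon s^lz)q-zp=w .$$
Since also $p=u-\varepsilon s^lq$, we obtain the factorisation
$$pq^{l-1}+\varepsilon w^l=uq^{l-1}+\varepsilon\big(w^l-(sq)^l\big)=u\,u',$$
where
$$u'=q^{l-1}-\varepsilon z\sum_{j=0}^{l-1}w^j(sq)^{l-1-j}.$$
The polynomial $u'$ is smooth, homogeneous of degree $l-1$, and nonzero for small $\varepsilon$. As $X(pq^{l-1}+\varepsilon w^l)\equiv0$, we get
$$u\,\big(Xu'+\alpha_\varepsilon(v)u'\big)\equiv0 .$$
By Lemma 3, $u$ is nonzero on a dense set. Since $R$ is a domain, $Xu'\equiv-\alpha_\varepsilon(v)u'$ on that set, and by continuity everywhere. So $-\alpha_\varepsilon$ is a cofactor.

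It follows that $\alpha_\varepsilon-\overline{\alpha_\varepsilon}$ is a cofactor. That is,
$$2\operatorname{Im}\alpha_\varepsilon\in\mathcal C\qquad\text{for all small }\varepsilon\in\mathbb C .$$

**Step 3: density.** In every $C^k$ norm, $\alpha_\varepsilon=\varepsilon l\,y^{l-1}dz+O(|\varepsilon|^2)$. Fix $\tau\in\mathbb R$. For large integers $N$, the group $\mathcal C$ contains $2N\operatorname{Im}\alpha_{i\tau/N}$, and
$$2N\operatorname{Im}\alpha_{i\tau/N}\longrightarrow 2\tau l\,(\xi\cdot x)^{l-1}\,d(b\cdot x)\quad\text{in }C^\infty .$$
So the closed subgroup $\overline{\mathcal C}$ contains the real linear span of all the forms $(\xi\cdot x)^{l-1}d(b\cdot x)$.

Powers of linear forms span all polynomials. Hence this span contains the restriction to $S^n$ of every real polynomial one-form on $\mathbb R^{n+1}$. These restrictions are $C^\infty$-dense by the Weierstrass theorem. Therefore $\overline{\mathcal C}=C^\infty(S^n,T^*S^n)$. ∎
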